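# Systems with delayed feedback: Large-delay limit of the generalized Lyapunov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser data and numerical studies indicate that the Lyapunov spectrum of a delayed system, rescaled by the delay time, approaches a limit curve. We prove this law for the generalized spectra of all even orders, which describe the moments of the growth of volumes. The result holds for every linearly damped equation with a bounded smooth nonlinearity and additive white noise, however weak. It requires neither hyperbolicity, nor small gain, nor decay of correlations along the delay interval. The generalized entropy converges and, when its limit is positive, so does the dimension per unit delay. For the Mackey–Glass and Ikeda equations the limit is taken along all delays; for general systems a set of delays of finite measure is left out. We also obtain a one-sided finite-size bound of order $1/\tau$. For the ordinary spectrum, which corresponds to order zero, the method gives only an upper bound.

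## I. Introduction

A feedback that acts after a long delay can make a system with few variables behave like one with many. Blood cell populations [1], optical cavities [2] and lasers with electronic feedback [3] are familiar examples. Since every such system is exposed to noise, we consider the equations

$$dx(t)=\big[-x(t)+F(x(t),x(t-\tau))\big]dt+\sigma\,dW(t),\qquad x\in\mathbb R^d, \tag{1}$$

where $\sigma>0$, $W$ is a Wiener process, and $F$ is $C^1$ and bounded, with bounded derivative. Any smooth equation with one delay has this form after its vector field is modified outside a large ball. The Mackey–Glass and Ikeda equations, $F=\beta x(t-\tau)/(1+x(t-\tau)^{10})$ and $F=\beta\sin x(t-\tau)$, need no modification.

It is useful to cut the signal into rows,

$$X_n(s)=x(n\tau+s),\qquad 0\le s\le\tau, \tag{2}$$

and to regard $s$ as space and $n$ as time [4]. The delay then plays the role of a system size. This suggests that $\tau\lambda_k$, plotted against $k/\tau$, becomes independent of $\tau$. Farmer's simulations [5] showed a dimension proportional to the delay and a constant entropy, and the scaling of the whole spectrum was studied in Ref. [6]. Bünner *et al.* [3] obtained experimental evidence by reconstructing the dynamics of a CO$_2$ laser: the rescaled spectra for $150\,\mu$s and $400\,\mu$s overlap. Heiligenthal *et al.* [7] later conjectured that, generically, all characteristics of the attractor converge at large delay.

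The rigorous results known to us are of two kinds. The limit spectrum is understood for equilibria and periodic orbits [8]. For arbitrary attractors, upper bounds on the Lyapunov dimension grow linearly with the delay [9]. Fluctuating states have been treated by simulations and approximate linear models [10]. We know of no published proof that the limit exists for the stationary state of a general nonlinear system. The difficulty is that the statistics of the signal change with $\tau$, and nothing is known about them in general.

Here we prove the scaling law for the generalized Lyapunov exponents [11] of even order, without determining those statistics. Such exponents measure the fluctuations of finite-time exponents, which Ref. [12] studied numerically in extended systems. We close the pattern (2) into a torus and compute one average on it in two ways, along $n$ and along $s$.

Several ingredients are borrowed. The chronotopic approach of Lepri, Politi and Torcini [13] compares temporal and spatial exponents. Periodic solutions of delay equations correspond to waves in oscillator rings [14]. Evolution operators on replicated exterior algebras appear in Ref. [15]. Exchanging the two transfer directions is a standard device of statistical mechanics [16], and our determinant identity is a relative of those in Ref. [17]. What is new is the pair of trace inequalities (15) and (19), whose errors are proportional to the sides of the torus, and the convergence theorem they yield.

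In Sec. II we define the spectra and state the result. Secs. III and IV treat the temporal and the spatial evolution, and Sec. V combines them. In Sec. VI we remove the exceptional delays for scalar feedback and show that the limit is nontrivial.

## II. The setup

Throughout, $\tau\ge4$, $q=2m$ is a positive even integer, $\kappa$ is real and $\zeta=e^{-\kappa}$. The letter $C$ denotes constants that depend on $d,F,\sigma$ and, in a locally bounded way, on $\kappa$. They never depend on $\tau$, on $q$, or on the number $N$ of rows used below.

By variation of constants, a solution of Eq. (1) is an Ornstein–Uhlenbeck (OU) process plus a bounded term. A stationary solution therefore exists, by the Krylov–Bogoliubov argument, and it satisfies

$$\mathbb E\,e^{\epsilon|x(t)|^2}<\infty\qquad(\epsilon<1/\sigma^2). \tag{3}$$

Its rows form a Markov chain, whose stationary law we call $\nu$.

**Tangent dynamics.** Perturbations obey

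$$u_n'=A_nu_n+B_nu_{n-1},\qquad u_n(0)=u_{n-1}(\tau), \tag{4}$$

with $A_n=-I+\partial_1F(X_n,X_{n-1})$ and $B_n=\partial_2F(X_n,X_{n-1})$. Let $M_n$ map $(u_{n-1}(\tau),u_{n-1})$ to $(u_n(\tau),u_n)$, and put $M^{(n)}=M_n\cdots M_1$. These operators act on $\mathcal H=\mathbb C^d\oplus L^2([0,\tau];\mathbb C^d)$, with squared norm

$$|u(\tau)|^2+\int_0^\tau e^{-2\alpha s}|u(s)|^2ds,\qquad \alpha=2+\sup\|DF\|.$$

For a compact operator $M$ with singular values $a_1\ge a_2\ge\dots$, let $\Gamma(M)=\bigoplus_{k\ge0}\wedge^kM$. The map $\Gamma$ is multiplicative and [18]

$$\|\Gamma(M)\|=\prod_i\max(1,a_i),\qquad \|\Gamma(M)\|_2^2=\prod_i(1+a_i^2),\qquad \operatorname{tr}\Gamma(M)=\det(1+M).$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and the last formula requires $M$ to be trace class.

The propagator of $A_n-\alpha$ from $r$ to $s$ has norm at most $e^{-(s-r)}$. Writing Eq. (4) for $e^{-\alpha s}u_n$, we find $M_n=\Theta M_n'$, where $\|M_n'\|_2^2\le C\tau$ and $\Theta$ multiplies the $\mathbb C^d$ component by $e^{\alpha\tau}$. Since $\|\Gamma(\Theta)\|=e^{d\alpha\tau}$, every path satisfies

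$$\|\Gamma(\zeta M_n)\|_2\le e^{C\tau}. \tag{5}$$

**Generalized spectra.** The growth rate of order $q$ of $k$-dimensional volumes is

$$L_k=\limsup_{n\to\infty}\frac1{qn\tau}\ln\mathbb E\big[(a_1\cdots a_k)(M^{(n)})\big]^q,\qquad L_0=0.$$

It is unchanged if the norm of $\mathcal H$ is replaced by an equivalent one. The generalized exponents $\lambda_1^{(q)}\ge\lambda_2^{(q)}\ge\dots$ are the slopes of the least concave majorant of $k\mapsto L_k$. The Kaplan–Yorke dimension $D_\tau^{(q)}$ is the last point where this majorant is nonnegative. The ordinary exponents result when the logarithm is averaged instead of the $q$-th power.

The whole rescaled spectrum is encoded in

$$H_\tau(\kappa)=\sum_k\Big(\lambda_k^{(q)}-\frac\kappa\tau\Big)^+=\max_k\Big(L_k-\frac{\kappa k}\tau\Big)=\limsup_{n\to\infty}\frac{\ln\mathbb E\|\Gamma(\zeta^nM^{(n)})\|^q}{qn\tau}. \tag{6}$$

For the last equality, note that $\|\Gamma(\zeta^nM^{(n)})\|=\max_k\zeta^{nk}a_1\cdots a_k$. By Eq. (5) at $\kappa-1$, the $k$-th term is at most $e^{n(C\tau-k)}$, so only $k\le C\tau$ matters.

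The function $H_\tau$ is convex and nonincreasing, with $0\le H_\tau\le C$. The generalized entropy $H_\tau(0)$ is the sum of the positive exponents; it is a moment version of the expansion entropy of Ref. [19]. We set $H_\infty(\kappa)=\limsup_{\tau\to\infty}H_\tau(\kappa)$.

**Theorem.** *For Eq. (1) there is a set $\mathcal E$ of delays, of finite Lebesgue measure, such that the following statements hold for every even $q$.*

*(i) As $\tau\to\infty$ outside $\mathcal E$, $H_\tau\to H_\infty$ locally uniformly in $\kappa$.*

*(ii) For every $\tau\ge4$, $H_\tau(\kappa)\le H_\infty(\kappa)+C/\tau$.*

*(iii) There is a nonincreasing function $\Lambda^{(q)}:(0,\infty)\to[-\infty,\infty)$ such that, as $\tau\to\infty$ outside $\mathcal E$,*

$$\tau\,\lambda^{(q)}_{\lceil r\tau\rceil}\longrightarrow\Lambda^{(q)}(r)$$

*at each of its continuity points. If $H_\infty(0)>0$, then $D_\tau^{(q)}/\tau$ converges too.*

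*(iv) Let $d=1$ and $F=f(x(t-\tau))$, with $f$ nonconstant. Then $\mathcal E$ can be taken empty. If $|f'|\ge b>0$ on an interval $J$, then*

$$H_\infty(\kappa)\ge h(be^{-\kappa})-c_J/q, \tag{7}$$

*where $c_J$ depends only on $J,f,\sigma$. Here $h(\beta)=\big[\sqrt{\beta^2-1}-\arccos(1/\beta)\big]/\pi$ for $\beta>1$, and $h(\beta)=0$ otherwise.*

**The reference process.** Let $\mathbb E_0$ refer to the OU process obtained for $F=0$. Let $\gamma$ be its stationary law and $\mu$ the stationary law of one of its rows. Mehler's formula bounds its transition density with respect to $\gamma$:

$$0<p_t(y,y')\le(1-e^{-2t})^{-d/2}\exp\frac{|y|^2+|y'|^2}{\sigma^2(e^t+1)}. \tag{8}$$

Since $e+1>3$, we have $\iint p_t^3\,d\gamma\,d\gamma\le C$ for $t\ge1$.

The law of the true process has the Girsanov density

$$R=\exp\sum_n\Big[\frac1{\sigma^2}\int F(X_n,X_{n-1})\cdot(dX_n+X_n\,ds)-\frac1{2\sigma^2}\int|F(X_n,X_{n-1})|^2ds\Big]. \tag{9}$$

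For fixed real $r$ and any initial condition, $\mathbb E_0R^r\le e^{C_r\ell}$, where $\ell$ is the total length of the integration intervals.

We shall meet kernels of the form $K(a,a')=p(a,a')\,\mathbb E_0[V\,|\,a,a']$. Here $p$ is the joint density of the two end states relative to the product of their stationary laws, and $V$ is an operator-valued weight. Jensen's and Schwarz's inequalities give

$$\iint\|K\|_2^2\le\mathbb E_0\big[p\,\|V\|_2^2\big]\le\Big(\iint p^3\Big)^{1/2}\big(\mathbb E_0\|V\|_2^4\big)^{1/2}. \tag{10}$$

Finally, we write $G^{[q]}=(G\otimes\bar G)^{\otimes m}$. The norms of $G^{[q]}$ are the $q$-th powers of those of $G$, and its trace is $|\operatorname{tr}G|^q$.

## III. The temporal evolution

Put $G_n=\Gamma(\zeta M_n)$. On square-integrable functions of a row, with measure $\mu$ and with values in the space on which $G_n^{[q]}$ acts, define

$$(\Phi g)(X)=\mathbb E\big[(G_1^{[q]})^*\,g(X_1)\,\big|\,X_0=X\big].$$

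This operator is bounded, by Eq. (5), Schwarz's inequality and the OU invariance of $\mu$. Its spectral radius $\rho$ is at least 1, because a constant function with values in the zeroth exterior power is fixed.

For $n\ge2$, the operator $\Phi^n$ has the kernel

$$K_n(X,X')=p_{(n-1)\tau}\big(X(\tau),X'(0)\big)\;\mathbb E_0\Big[R\,\big(\Gamma(\zeta^nM^{(n)})^{[q]}\big)^*\,\Big|\,X_0=X,\ X_n=X'\Big].$$

Eqs. (5) and (10) show that it is Hilbert–Schmidt, and that

$$\|\Phi^2\|_2^2\le e^{Cq\tau}. \tag{11}$$

**The spectral radius.** We claim that the last upper limit in Eq. (6) is a limit, and that

$$H_\tau(\kappa)=\frac{\ln\rho}{q\tau}. \tag{12}$$

First consider the kernel above without its matrix factor. It is the positive transition density $k_n(X,X')$ of the chain with respect to $\mu$. The estimate (10), with $X$ held fixed, and Eq. (8) give

$$\|k_n(X,\cdot)\|_{L^2(\mu)}\le C_{n,\tau}\exp\big(e^{-(n-1)\tau}|X(\tau)|^2/\sigma^2\big). \tag{13}$$

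Together with Eq. (3), this shows that $\nu$ has a positive density in $L^2(\mu)$. In particular, the stationary law is unique.

Let $w_n=\mathbb E\|\Gamma(\zeta^nM^{(n)})\|^q$. To bound $w_n$ from above, set $G'=G_{n-1}\cdots G_2$ and identify $G'\otimes\bar G'$ with the map $O\mapsto G'OG'^*$ on Hilbert–Schmidt operators. Then

$$\|G_nG'G_1\|_2^q=\big\langle(G_n^*G_n)^{\otimes m},\;G'^{[q]}(G_1G_1^*)^{\otimes m}\big\rangle .$$

By the Markov property, the average of this expression is $\langle\Phi^{n-2}\varphi,\psi\rangle$, where

$$\varphi=\mathbb E\big[(G_n^*G_n)^{\otimes m}\,\big|\,X_{n-1}\big],\qquad \psi=\frac{d\nu}{d\mu}\,\mathbb E\big[(G_1G_1^*)^{\otimes m}\,\big|\,X_1\big].$$

Both functions lie in $L^2(\mu)$ and do not depend on $n$. Hence $\limsup w_n^{1/n}\le\rho$.

For the reverse bound, use the compactness of $\Phi^2$ to choose an eigenfunction $g$ whose eigenvalue has modulus $\rho$. The eigenvalue equation for $\Phi^n$ and Eq. (13), with $n$ large, give $|g(X)|\le C_\epsilon e^{\epsilon|X(\tau)|^2}$ for every $\epsilon>0$. Thus $g$ has moments of all orders under $\nu$. For conjugate exponents $r,r'>1$, Hölder's inequality and Eq. (5) yield

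$$\rho^n\,\mathbb E|g(X_0)|\le\mathbb E\big[\|\Gamma(\zeta^nM^{(n)})\|^q\,|g(X_n)|\big]\le\big(w_n\,e^{Cq\tau n(r-1)}\big)^{1/r}\|g\|_{L^{r'}(\nu)}.$$

The left average is positive, because $\nu$ and $\mu$ are equivalent. Letting $n\to\infty$ and then $r\downarrow1$ gives $\liminf w_n^{1/n}\ge\rho$. This proves Eq. (12).

**The torus.** For $N\ge4$, let $\mathcal L$ be the OU measure on closed paths of period $N\tau$. Its finite-dimensional distributions are the cyclic products $\prod_ip_{t_{i+1}-t_i}(y_i,y_{i+1})\gamma(dy_i)$. A closed path has rows indexed modulo $N$, with $X_n(0)=X_{n-1}(\tau)$.

On any proper arc, $\mathcal L$ is absolutely continuous with respect to the stationary OU law. Therefore $R$ is well defined for closed paths, its stochastic integrals being limits in measure of their Riemann sums. We introduce

$$Z(\tau,N)=\int\mathcal L(dx)\,R\,\big|\det(1+\zeta^NM^{(N)})\big|^q. \tag{14}$$

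The trace of a product of two Hilbert–Schmidt operators is the integral of the trace of the product of their kernels. Applying this to $\Phi^2\Phi^{N-2}$ joins two OU bridges into a closed path and gives $Z(\tau,N)=\operatorname{tr}\Phi^N$. The integrals converge absolutely, since Eq. (10) also holds with $\|V\|_2$ in place of $V$.

Let $\phi_i$ be the eigenvalues of $\Phi$. By Lidskii's theorem, $Z=\sum_i\phi_i^N$. By Weyl's inequality, $\sum_i|\phi_i|^4\le\|\Phi^2\|_2^2$ [18]. Using $\rho\ge1$ and Eqs. (11) and (12), we obtain the first trace inequality,

$$\ln Z(\tau,N)\le qN\tau\,H_\tau(\kappa)+Cq\tau. \tag{15}$$

Moreover, the series $\sum_{N\ge4}Z\,t^N$ continues to the function $\sum_i(t\phi_i)^4/(1-t\phi_i)$, which has a pole at each $1/\phi_i$. Hence

$$\limsup_{N\to\infty}\frac{\ln Z(\tau,N)}{qN\tau}=H_\tau(\kappa). \tag{16}$$

## IV. The spatial evolution

We now read the same torus along $s$. The rows become a ring of $N$ oscillators without delay,

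$$dY_n=[-Y_n+F(Y_n,Y_{n-1})]\,ds+\sigma\,dW_n,\qquad n\in\mathbb Z/N\mathbb Z.$$

Let $S$ be the shift $(SY)_n=Y_{n-1}$. Closed paths are those with $Y(0)=SY(\tau)$. For complex $z$, let $T(s)$ be the $dN\times dN$ fundamental matrix of

$$U_n'=A_nU_n+zB_nU_{n-1}.$$

**A determinant identity.** For every closed path,

$$\det\big(1-z^NM^{(N)}\big)=\det\big(1-zST(\tau)\big). \tag{17}$$

To prove it, define $(\mathbf Mv)_n=M_nv_{n-1}$ on $\mathcal H^N$. The trace of $\mathbf M^l$ vanishes unless $N$ divides $l$, and $\operatorname{tr}\mathbf M^{Nj}=N\operatorname{tr}(M^{(N)})^j$. The regularized determinant satisfies [18]

$$\det{}_2(1-z\mathbf M)=\exp\Big(-\sum_{l\ge2}\frac{z^l}{l}\operatorname{tr}\mathbf M^l\Big)$$

for small $z$. It therefore equals the left side of Eq. (17), first for small $z$ and then everywhere by analyticity.

Next split $\mathbf M=\mathbf V+\mathbf Q$. The Volterra operator $\mathbf V$ solves the forced equations (4) with zero initial values. The finite-rank operator $\mathbf Q=\iota S\varepsilon$ accounts for the initial values: $\varepsilon$ extracts the $N$ endpoint components, and $\iota$ solves $u_n'=A_nu_n$ from given initial values. By construction,

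$$\varepsilon(1-z\mathbf V)^{-1}\iota=T(\tau).$$

The operator $\mathbf V$ has no nonzero eigenvalues, so $\det_2(1-z\mathbf V)=1$. Also $\operatorname{tr}\mathbf Q=0$, since $\mathbf Q$ has no diagonal blocks. The product rule $\det_2[(1+a)(1+b)]=\det_2(1+a)\det_2(1+b)\,e^{-\operatorname{tr}ab}$ then gives

$$\det{}_2(1-z\mathbf M)=\det\big(1-z(1-z\mathbf V)^{-1}\mathbf Q\big)\,e^{z\operatorname{tr}\mathbf Q}=\det\big(1-zT(\tau)S\big).$$

This proves Eq. (17). From now on $z=\zeta e^{i\pi/N}$, so that the determinant in Eq. (14) equals $\operatorname{tr}\Gamma(-zST(\tau))$.

**The spatial semigroup.** On square-integrable functions of $y\in\mathbb R^{dN}$, with measure $\gamma^{\otimes N}$, define

$$(\Psi_sg)(y)=\mathbb E_y\big[(\Gamma(T(s))^{[q]})^*g(Y(s))\big],\qquad (\mathcal Sg)(y)=(\Gamma(-zS)^{[q]})^*g(Sy).$$

The $\Psi_s$ are bounded for the same reason as $\Phi$. They form a strongly continuous semigroup, as one checks on bounded continuous functions. Shifting a path conjugates $T$ by $S$, so $\mathcal S$ commutes with $\Psi_s$. Moreover, $\|\mathcal S\|\le e^{CqN}$.

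We have $\|T(1)\|\le C$, and hence $\|\Gamma(T(1))\|_2\le e^{CN}$. Applying Eq. (10) with $N$ independent OU processes as reference gives

$$\|\Psi_1\|_2^2\le e^{CqN}.$$

Now compute the trace of $\Psi_1\cdot\Psi_{\tau-1}\mathcal S$ from the two kernels. It is an integral over $N$ OU bridges with $Y(0)=SY(\tau)$, and these are distributed according to $\mathcal L$. The Girsanov factor of the ring is a limit of the same Riemann sums as Eq. (9), so it equals $R$. The matrix trace is $|\operatorname{tr}\Gamma(-zST(\tau))|^q$. By Eq. (17),

$$Z(\tau,N)=\operatorname{tr}(\Psi_\tau\mathcal S).$$

Since $\Psi_1$ is compact, the spectrum of the generator consists of eigenvalues $\omega$ with finite-dimensional generalized eigenspaces $E_\omega$. Only finitely many lie in any right half-plane, and they account for the nonzero spectrum of $\Psi_s$ and for its exponential growth rates [20].

The operator $\mathcal S$ preserves each $E_\omega$ and commutes there with the nilpotent part of the generator. Put $c_\omega=\operatorname{tr}(\mathcal S|_{E_\omega})$, so that $|c_\omega|\le\|\mathcal S\|\dim E_\omega$. The theorems of Lidskii and Weyl give

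$$Z(\tau,N)=\sum_\omega c_\omega e^{\omega\tau},\qquad \sum_\omega|c_\omega|\,e^{2\operatorname{Re}\omega}\le e^{CqN}. \tag{18}$$

Neither $\omega$ nor $c_\omega$ depends on $\tau$. This is what allows us to compare different delays.

When $Z(\cdot,N)$ is not identically zero, define $P_N$ by

$$qNP_N=\max\{\operatorname{Re}\omega:c_\omega\ne0\}.$$

Eq. (18) yields the second trace inequality,

$$\ln Z(\tau,N)\le qN(\tau-2)P_N+CqN. \tag{19}$$

**A lower bound.** For fixed $N$ and $\delta>0$, we claim that

$$\ln Z(\tau,N)\ge qN\tau(P_N-\delta) \tag{20}$$

outside a set of delays of finite measure.

Indeed, by Eq. (18),

$$Z(\tau,N)=e^{qNP_N\tau}\big[g(\tau)+O(e^{-\eta\tau})\big],$$

where $\eta>0$ and $g$ is a nonzero sum of $r<\infty$ exponentials with imaginary exponents. Translating $g$ preserves the moduli of its coefficients. By equivalence of norms in finite dimension, $\sup_I|g|\ge c>0$ on every unit interval $I$.

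The Turán–Nazarov inequality [21] states that, for measurable $I'\subset I$ of positive measure,

$$\sup_I|g|\le(c_0/|I'|)^{r-1}\sup_{I'}|g|,$$

with an absolute constant $c_0$. Choose $0<\epsilon<\min(\eta,qN\delta)$. The part of $[j,j+1]$ where $|g(\tau)|<e^{-\epsilon\tau}$ then has measure exponentially small in $j$; for $r=1$ it is eventually empty. These measures are summable. For the remaining large delays, Eq. (20) holds.

## V. Delay-time independence of the spectrum

Fix $\tau_0\ge4$ and $\delta>0$. By Eq. (16), there are arbitrarily large $N$ with

$$\ln Z(\tau_0,N)\ge qN\tau_0(H_{\tau_0}-\delta).$$

For such $N$, Eq. (19) gives $(\tau_0-2)P_N\ge\tau_0(H_{\tau_0}-\delta)-C$. As $H_{\tau_0}\ge0$ and $\tau_0-2\ge\tau_0/2$, it follows that

$$P_N\ge H_{\tau_0}-2\delta-2C/\tau_0 .$$

We keep this $N$ and increase the delay. Eqs. (15) and (20) give

$$H_\tau\ge P_N-\delta-C/N \tag{21}$$

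outside a set of finite measure. Choosing $N\ge C/\delta$ at the outset, we arrive at

$$H_\tau(\kappa)\ge H_{\tau_0}(\kappa)-\frac{2C}{\tau_0}-4\delta \tag{22}$$

for all $\tau$ outside a set of finite measure. Thus the entropy present at one long delay is recovered, up to a boundary term, at almost all much longer ones.

Taking the upper limit in $\tau$ and letting $\delta\to0$ proves statement (ii).

For statement (i), let $\tau_0$ run through a sequence along which $H_{\tau_0}\to H_\infty$. For each even $q$, rational $\kappa$ and integer $j\ge1$, Eq. (22) provides a set of finite measure outside which $H_\tau\ge H_\infty-1/j$. Remove a bounded initial part from each of these countably many sets, so that the remaining measures have a finite sum. Their union is $\mathcal E$.

Outside $\mathcal E$, we have convergence at all rational $\kappa$. The functions $H_\tau$ are convex and locally uniformly bounded, and hence locally equi-Lipschitz. The convergence is therefore locally uniform.

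For statement (iii), observe that the right derivative of $H_\tau$ counts exponents:

$$-\partial_\kappa^+H_\tau(\kappa)=\frac1\tau\,\#\{k:\tau\lambda_k^{(q)}>\kappa\}.$$

Derivatives of converging convex functions converge wherever the limit is differentiable. The inverses of these monotone functions then converge at the continuity points of the limiting inverse, which is $\Lambda^{(q)}$. It is less than $+\infty$ because $H_\infty\ge0$ forces its slope to vanish as $\kappa\to\infty$.

Finally, Eq. (6) and Legendre duality give

$$\frac{D_\tau^{(q)}}\tau=\inf_{\kappa<0}\frac{H_\tau(\kappa)}{|\kappa|}.$$

For $-\epsilon\le\kappa<0$, the ratio is at least $H_\tau(0)/\epsilon$. For $\kappa\le-a$, convexity bounds it below by $[H_\tau(-a)-C]/a$, with $C$ the bound on $H_\tau(0)$. If $H_\infty(0)>0$, the infimum is thus determined to any accuracy on a fixed compact interval. It converges by statement (i).

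## VI. The scalar case

We now prove statement (iv). Here $A_n=-1$ and $B_n=f'(Y_{n-1})$. Since $f$ is bounded and nonconstant, the range of $f'$ contains an interval. Fix $N\ge4$, and let $\Omega_N$ be the largest real part of any eigenvalue $\omega$, whether or not $c_\omega$ vanishes. We show that

$$\liminf_{\tau\to\infty}\frac1\tau\ln Z(\tau,N)\ge\Omega_N. \tag{23}$$

As $\Omega_N\ge qNP_N$, Eqs. (20)–(22) then hold for all large delays, and no exceptional set is needed.

**One unit of length prevents cancellations.** Let $T''$ be the fundamental matrix along an OU bridge of length 1 with prescribed ends. Suppose that matrices $\Xi_j$ satisfy

$$\sum_{j=0}^{N-1}\operatorname{tr}(\Xi_j\wedge^jT'')=0\qquad\text{almost surely}. \tag{24}$$

We claim that all $\Xi_j$ vanish.

The bridge has full support, so Eq. (24) holds for all continuous paths with those ends. The matrix $T''$ depends continuously on the coefficients $B_n$ in $L^1$. Eq. (24) therefore holds for all step functions $B_n$ with values in the range of $f'$. By analyticity, it holds for arbitrary complex step values.

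Switching on one $B_n$ at a time gives $T''=e^{-1}g$, where $g$ is any product of elementary matrices $\exp(t\,e_{n,n-1})$. Here $e_{n,n-1}$ is a matrix unit and $t\in\mathbb C$. Since the indices are cyclic, these products exhaust $SL(N,\mathbb C)$. Its representations $\wedge^j$, $0\le j<N$, are irreducible and pairwise inequivalent. Their matrix elements are thus linearly independent, which proves the claim.

**Proof of Eq. (23).** Split the closed path at $s=\tau-1$. Put $y=Y(0)$, $y'=Y(\tau-1)$ and $T(\tau)=T''T'$. The determinant equals $\operatorname{tr}[\Xi\,\Gamma(T'')]$, where $\Xi=\Gamma(T')\Gamma(-zS)$.

The scalar blocks are $\Xi_0=1$ and $\Xi_N$, with $|\Xi_N|=\zeta^Ne^{-N(\tau-1)}$. Also $\det T''=e^{-N}$. We may absorb $\Xi_Ne^{-N}$ into $\Xi_0$ without changing the trace. For large $\tau$, the resulting matrix has only blocks $j<N$, and its norm is at least $\tfrac12e^{-N|\kappa|}\|\Gamma(T')\|$.

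Define $\chi(y,y')$ as the smaller of 1 and

$$\inf_{\Xi}\;p_1^{\otimes N}(y',S^{-1}y)\;\mathbb E_0\Big[R\,\big|\operatorname{tr}[\Xi\,\Gamma(T'')]\big|^q\,\Big|\,y',S^{-1}y\Big].$$

The infimum runs over block-diagonal matrices of norm 1 with $\Xi_N=0$. By the claim and the compactness of this set, $\chi>0$ almost everywhere. Integrating over the last bridge first, we obtain

$$Z(\tau,N)\ge c\iint\chi(y,y')\,\|\mathcal K_{\tau-1}(y,y')\|_2\;d\gamma^{\otimes N}d\gamma^{\otimes N}, \tag{25}$$

where $\mathcal K_s$ is the kernel of $\Psi_s$ and $c>0$ does not depend on $\tau$.

Let $\Pi$ be the finite-rank spectral projection for the eigenvalues with real part $\Omega_N$. Then $\|\Psi_s\Pi\|_2\ge e^{\Omega_Ns}$, whereas

$$\|\Psi_s(1-\Pi)\|_2\le\|\Psi_1\|_2\,\|\Psi_{s-1}(1-\Pi)\|=o(e^{\Omega_Ns}).$$

The double integral in Eq. (25) defines a norm on kernels, dominated by the Hilbert–Schmidt norm. The two norms are equivalent on the fixed finite-dimensional space that contains all $\Psi_s\Pi$. Thus $Z(\tau,N)\ge c'e^{\Omega_N\tau}$ for large $\tau$, which proves Eq. (23).

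**The limit is nontrivial.** Combining Eqs. (15) and (23) gives

$$H_\infty(\kappa)\ge\frac{\Omega_N}{qN}-\frac CN. \tag{26}$$

Start the ring with law $\gamma^{\otimes N}$. Then $\mathbb E\|\Gamma(T(s))\|_2^q$ is a matrix element of $\Psi_s$ between constant functions, so its growth rate is at most $\Omega_N$.

Consider the event that all oscillators stay in $J$ up to time $s$. For independent OU processes its probability $\mathcal P_0$ is at least $e^{-cN(s+1)}$. By Schwarz's inequality, its true probability is at least

$$\mathcal P_0^2/\mathbb E_0R^{-1}\ge e^{-c_JN(s+1)}.$$

Take $N$ even. On this event $f'$ has a constant sign. A constant diagonal unitary transformation changes the couplings $zB_n$ into $\zeta|B_n|$, except for a minus sign on the link from $N$ to 1. On $\wedge^j$ with $j$ even, reordering the factors cancels that sign. The generator of $\wedge^jT$ then has nonnegative off-diagonal entries, increasing in each $|B_n|$. Hence $\wedge^jT$ dominates, entry by entry, the matrix obtained for $|B_n|=b$.

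The generator of $T$ for $|B_n|=b$ has the eigenvalues $-1+\zeta be^{i\pi(2l+1)/N}$. They form conjugate pairs, so the number with positive real part is even. Choosing $j$ equal to this number gives

$$\Omega_N\ge q\sum_{l=0}^{N-1}\Big(\zeta b\cos\frac{\pi(2l+1)}N-1\Big)^+-c_JN.$$

We insert this in Eq. (26) and let $N\to\infty$. Since

$$\frac1{2\pi}\int_0^{2\pi}(\beta\cos\theta-1)^+d\theta=h(\beta),$$

we obtain Eq. (7). This completes the proof of the theorem. ∎

Eq. (7) shows that $H_\infty$ grows exponentially as $\kappa\to-\infty$. Therefore $\Lambda^{(q)}(r)$ is finite for every $r>0$ and every even $q$. If $\sup|f'|>1$, the limiting entropy and dimension density are positive for all sufficiently large $q$.

## VII. Conclusions

We have shown that the collapse of rescaled spectra, observed in Ref. [3] for one laser at two delays, holds at every even order for all systems of the form (1). The proof needs no information on the chaotic state, and it covers both the weak and the strong chaos of Ref. [7]. Statement (ii) also shows that one finite delay gives a lower bound on the limit, with an error of order $1/\tau$.

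The noise cannot simply be dropped. With $\sigma=0$, consider

$$\dot w=(1+i-|w|^2)w,\qquad \dot u=-u+b\operatorname{Re}[w(t)\bar w(t-\tau)]\,u(t-\tau),\qquad 0<b<1.$$

On the attracting cycle $w=e^{it}$, $u=0$, exponents of all orders coincide, and the delayed gain is $b\cos\tau$. The known asymptotics for constant coefficients [8] give $H_\tau(\kappa)=h(b|\cos\tau|e^{-\kappa})+o(1)$. For $\kappa<\ln b$ this has no limit, even after a set of finite measure is removed.

The theorem does not prove convergence of the ordinary spectrum, which is the one estimated in Ref. [3]. By Jensen's inequality and statement (ii), the ordinary exponents satisfy

$$\sum_k\Big(\lambda_k-\frac\kappa\tau\Big)^+\le H_\infty(\kappa)\big|_{q=2}+\frac C\tau$$

for every $\tau\ge4$, but we have no matching lower bound. Even orders enter because they make the averaged evolution a linear operator on a tensor power. We have also assumed that the noise acts on all components. Other orders, degenerate noise, and the removal of $\mathcal E$ for general vector systems remain to be treated.
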